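\documentclass[aps,tightlines]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{Counting the Classes of Multipartite Entanglement Defined by Negativity Fonts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negativity fonts sort the correlations of an $N$-qubit pure state by the number $K$ of qubits involved. The orders $K$ present in the canonical state define $2^{N-1}-1$ major classes, of which $2^{N-1}-N+2$ were reported to contain genuine $N$-partite entanglement. We show that this count fails for every $N\geq5$, and replace it. If the transposed qubit is fixed, all $2^{N-1}-1$ classes occur, and there are $2^{\Theta(N^{2})}$ sub classes. If the fonts of all qubits are counted, the number of entanglement types is $2^{N-1}(1-2^{-\Theta(N)})$. Thus exponentially many classes are empty, but they form an exponentially small fraction. The same law holds for canonical states defined by invertible local operations. For five qubits there are exactly eleven types rather than thirteen. The proofs rest on criteria for uniqueness of the canonical state, and on a construction of binary codes with almost any prescribed set of distances.
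\end{abstract}
\maketitle

\section{Introduction}

A state of many qubits can hold correlations of several orders at once. Which combinations of orders are possible is a basic question about multipartite entanglement. Sharma and Sharma \cite{ss12} made it concrete by splitting the partial transpose \cite{peres} into $K$-way parts, each with its own negativity fonts. They write a state with the fewest local basis product (LBP) states, and assign it to a class according to the orders $K$ that appear. There are $2^{N-1}-1$ candidates. Discarding the $N-3$ classes with a single order $2<K<N$ led them to $2^{N-1}-N+2$ types of $N$-partite entanglement.

That count assumes that every other combination of orders occurs in a canonical state, and that the discarded ones do not. We find that both assumptions fail. The key observation is that, for a sparse state, the orders of the fonts are the Hamming distances between its terms. The geometry of the cube then forbids at least $12^{(N-11)/4}$ classes. In the other direction, a bounded number of suitably placed orders makes \emph{any} choice of the remaining ones possible. These two facts determine the fraction of empty classes to be $2^{-\Theta(N)}$. We also give the exact count for a fixed transposed qubit, and the exact list for five qubits. All results hold however one chooses among several canonical forms of the same state.

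Under stochastic local operations and classical communication (SLOCC), three qubits have finitely many classes \cite{dur}, whereas four qubits require continuous families \cite{vers}. Coarser schemes use matrix ranks \cite{lili}, entanglement polytopes \cite{walter} or secant varieties \cite{gharahi}. Deciding which classes of a scheme contain states is a separate problem. Backens \cite{backens} corrected the count in the inductive four-qubit scheme of Ref.~\cite{lamata}, and Petrovich et al.\ \cite{petro} recently listed the realizable conserved-operator types for up to six qubits. The font scheme was developed further for four qubits in Ref.~\cite{ss13}, but we know of no later count for general $N$. Minimal LBP expansions are known for three qubits \cite{acin} and for irreducibly balanced states \cite{oster}. The closest precedent for our uniqueness criteria is the result of Burchardt and Raissi \cite{burch} that SLOCC equivalences between $k$-uniform states of minimal support are monomial when $2k<N$. In coding theory, the size of codes with given distances \cite{enomoto,huang} and the number of distinct distances \cite{shi} have been studied. Here we need to know which sets of distances occur at a given length.

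\section{Basic concepts}

We write an unnormalized state as
\begin{equation}
\psi=\sum_{x\in\{0,1\}^{N}}a_{x}\ket{x},\qquad \supp\psi=\{x:a_{x}\neq0\}.
\end{equation}
Words are added modulo two. The unit words are $e_{p}$, the complement of $x$ is $\bar{x}$, its weight is $|x|$, and $d(x,y)=|x+y|$. The subcube spanned by $x$ and $y$ consists of the words that agree with them wherever they agree with each other. For a set $C$ of words, also called a code, $V_{C}$ is the span of the $\ket{x}$ with $x\in C$. A state is genuinely entangled if it is a product across no bipartition.

\textit{Negativity fonts - }Let $x_{p}\neq y_{p}$ and $d(x,y)=K\geq2$. The corresponding $K$-way font of qubit $p$ has determinant \cite{ss12}
\begin{equation}
D_{p}(x,y)=\det\begin{bmatrix}a_{x}&a_{y+e_{p}}\\ a_{x+e_{p}}&a_{y}\end{bmatrix}
=a_{x}a_{y}-a_{x+e_{p}}a_{y+e_{p}}.
\end{equation}
Let $S_{p}(\psi)$ be the set of orders $K$ for which some $D_{p}(x,y)$ is nonzero, and put $S(\psi)=\bigcup_{p}S_{p}(\psi)$. We call these sets font patterns. For real amplitudes, $K\in S_{p}(\psi)$ says exactly that the $K$-way partial transpose on qubit $p$ differs from the state operator. If $x_{p}=y_{p}=0$ and $a_{x}a_{y}\neq0$, then
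\begin{equation}
D_{p}(x,y+e_{p})=a_{x}a_{y}\,[r_{p}(y)-r_{p}(x)],\qquad r_{p}(x)=a_{x+e_{p}}/a_{x}. \label{ratio}
\end{equation}

\textbf{Lemma 1.} (i) Every $K\in S(\psi)$ is a distance between two words of $\supp\psi$. (ii) If two words of $\supp\psi$ are at distance $K\geq2$ and $K\notin S(\psi)$, the subcube they span lies in $\supp\psi$. (iii) If $\supp\psi$ has minimum distance at least two, $S(\psi)$ is its set of distances. (iv) If no coordinate is constant on $C$, almost every state in $V_{C}$ is genuinely entangled.

\textit{Proof.} A nonzero determinant has a nonzero term, which gives (i). In (ii), $a_{x+e_{p}}a_{y+e_{p}}=a_{x}a_{y}\neq0$ whenever $x_{p}\neq y_{p}$. Repeating this step reaches the whole subcube. Part (iii) follows from (i) and (ii). A product state with support $C$ requires $C=C_{1}\times C_{2}$. In (iv) both factors have at least two words, so a $2\times2$ minor of independent amplitudes must vanish. This is a proper algebraic condition for each bipartition. $\square$

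\textit{Classes - }A state is canonical if no local unitary reduces its number of terms. A major class is a nonempty set $S\subseteq\{2,\dots,N\}$, the pattern of the canonical state. The criterion of Ref.~\cite{ss12} is stated for one transposed qubit, but states related by qubit permutations are also grouped together there. We therefore treat both $S_{1}$ and $S$. Fix any rule for choosing a canonical form of each state. Let $T_{N}^{(1)}$ and $T_{N}$ be the numbers of patterns $S_{1}$ and $S$, respectively, that the rule assigns to genuinely entangled states.

Call a class \emph{forbidden} if no genuinely entangled state has that pattern in any local basis. Call it \emph{occupied} if some genuinely entangled state has that pattern in all of its canonical forms. Under every rule, occupied classes are counted and forbidden classes are not.

\section{Rigid canonical states}

A local operator $g=g_{1}\otimes\cdots\otimes g_{N}$, with invertible factors, is monomial if each $g_{i}$ is diagonal or antidiagonal. Such an operator only flips bits and rescales determinants, so it preserves font patterns. We call $\psi$ \emph{rigid} if every local unitary $g$ with $|\supp g\psi|\leq|\supp\psi|$ is monomial. We call it \emph{SLOCC rigid} if this holds for every invertible local $g$. A rigid state is canonical, and all its canonical forms have the same patterns.

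\textit{Slices - }The rank of a state is the least number of product vectors with that state as their sum. It is invariant under invertible local operators, and is at least the rank of any coefficient matrix. Write $\psi=\ket{0}_{i}\psi_{0}+\ket{1}_{i}\psi_{1}$. A slice at qubit $i$ is a vector $\alpha\psi_{0}+\beta\psi_{1}$ with $(\alpha,\beta)\neq(0,0)$. It is \emph{oblique} if $\alpha\beta\neq0$.

The two rows of $g_{i}$ define two slices, and $g\psi$ has at least as many terms as the sum of their ranks. If $g_{i}$ is not monomial, one of these slices is oblique. If it is also unitary, both are. This proves the first criterion.

\textbf{Lemma 2.} If every oblique slice, at every qubit, has rank greater than $|\supp\psi|/2$, then $\psi$ is rigid.

For example, let $W_{n}=\sum_{i=1}^{n}\ket{e_{i}}$. For $\alpha\neq0$, the state $\alpha W_{n}+\beta\ket{0^{n}}$ has rank at least $n$ \cite{chen}. Indeed, in any decomposition some term has a first factor not parallel to $\ket{0}$. A contraction with a suitable $\langle0|+\lambda\langle1|$ removes that term and leaves $\alpha W_{n-1}+\beta'\ket{0^{n-1}}$, so induction applies. For $N\geq4$, Lemma 2 now shows that
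\begin{equation}
W_{N}\qquad\text{and}\qquad W_{N}'=\ket{e_{1}}+\ket{e_{2}+e_{3}}+\sum_{i\geq4}\ket{e_{i}} \label{w}
\end{equation}
are rigid. The oblique slices of $W_{N}$ have rank at least $N-1$. Those of $W_{N}'$ at qubits 2 and 3 are rescalings of $W_{N-1}$. Its other oblique slices become $\alpha W_{N-2}+\beta\ket{0^{N-2}}$ when qubit 3 is contracted with $\langle0|+\langle1|$, and $N-2>(N-1)/2$. Both states are genuinely entangled. They have $S_{1}=S=\{2\}$ and $S_{1}=S=\{2,3\}$, respectively.

\textbf{Lemma 3.} Suppose that every coordinate takes each value on at least nine words of $C$, that $C$ has minimum distance at least two, and that
\begin{equation}
\sum_{\{x,y\}\subset C,\ x\neq y}2^{2-d(x,y)}<3. \label{sum}
\end{equation}
Then every state with support $C$ is SLOCC rigid.

\textit{Proof.} Fix a qubit $i$, and split the others at random into two groups. Two words at distance $d$ coincide on at least one of the groups with probability at most $2\cdot2^{-(d-1)}$. By Eq.~(\ref{sum}), some split has at most two such pairs. Apart from at most four words, each word of $C$ then has a row and a column to itself in the coefficient matrix of a slice. So every oblique slice has rank at least $|C|-4$, and every slice has rank at least $9-4=5$. If $g_{i}$ is not monomial, $g\psi$ has at least $|C|+1$ terms. $\square$

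\textit{Generic states - }The last criterion compares tangent spaces, an idea familiar from tensor identifiability \cite{chian}. Let $\sigma_{i}^{+}=\ket{1}\!\langle0|$ and $\sigma_{i}^{-}=\ket{0}\!\langle1|$ act on qubit $i$.

\textbf{Lemma 4.} Suppose that for some $\psi\in V_{C}$ the $2N$ vectors $\sigma_{i}^{\pm}\psi$ are linearly independent modulo $V_{C}$. Then almost every state in $V_{C}$ is rigid.

\textit{Proof.} Let $G=U(2)^{\times N}$, with Lie algebra $\mathfrak{g}$ of real dimension $4N$ and diagonal subalgebra $\mathfrak{t}$ of dimension $2N$. For each $C'$ with $|C'|\leq|C|$, the real algebraic set
\[
Z_{C'}=\{(g,\psi)\in G\times V_{C}:g\psi\in V_{C'}\}
\]
is a finite union of smooth manifolds. By Sard's theorem, almost every $\psi\in V_{C}$ is a regular value of the projections of all these manifolds to $V_{C}$. Almost every $\psi$ also has support $C$ and satisfies the independence condition. Fix a $\psi$ with these properties, suppose that $g\psi\in V_{C'}$, and put $U=g^{-1}V_{C'}$.

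By regularity, every $\phi\in V_{C}$ lifts to a tangent vector $(g\xi,\phi)$ with $\xi\in\mathfrak{g}$. Differentiating the equations of $Z_{C'}$ gives $\xi\psi+\phi\in U$. Hence
\[
L:=V_{C}+\mathfrak{g}\psi\ \subseteq\ U+\mathfrak{g}\psi .
\]
By independence, $L$ has real dimension $2|C|+2N$. The right side has dimension at most $2|C'|+2N$, since $g^{-1}\mathfrak{t}g$ maps $\psi$ into $U$. The two spaces are therefore equal, and $U\subseteq L$.

The quotient $L/V_{C}$ is the real span of the vectors $\mathrm{i}(\sigma_{i}^{+}+\sigma_{i}^{-})\psi$ and $(\sigma_{i}^{+}-\sigma_{i}^{-})\psi$. These are independent over $\mathbb{C}$, so the quotient contains no complex line. Since $U$ is a complex subspace, $U\subseteq V_{C}$. Now $g_{i}^{-1}\sigma_{i}^{z}g_{i}$ maps $\psi$ into $U$, hence into $V_{C}$. Independence forces this operator to be diagonal, so $g_{i}$ is monomial. $\square$

\section{Criteria for forbidden and occupied classes}

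The absence of two-way fonts fixes the form of a state. The closure argument in the next proof is the one used for bootstrap percolation on the cube \cite{balogh}.

\textbf{Lemma 5.} If $2\notin S(\psi)$, then $\supp\psi$ is a union of subcubes, called cells, at mutual distance at least three. The restriction of $\psi$ to each cell is a product state, and $S(\psi)$ is the set of distances between words in different cells.

\textit{Proof.} Let $A$ be a maximal subcube in the support. If a word of the support is at distance two from $A$, Lemma 1(ii) supplies one at distance one, say $u+e_{p}$ with $u\in A$. For each neighbor $u'$ of $u$ in $A$, the words $u'$ and $u+e_{p}$ span a square, so $u'+e_{p}$ is in the support. Continuing, the support contains $A+e_{p}$, contrary to maximality. Thus $A$ is at distance at least three from the rest of the support.

By Eq.~(\ref{ratio}), $r_{p}$ is constant on $A\cap\{x_{p}=0\}$ for each free direction $p$ of $A$. So the restriction is a product, and all fonts inside $A$ have zero determinant. Words in different cells span a subcube that is not contained in the support. Their distance lies in $S(\psi)$ by Lemma 1(ii). $\square$

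We now obtain three criteria. The first forbids classes, and the other two provide states.

\medskip
(a) \textit{Forbidden patterns - }A pattern $S$ is forbidden in each of the following cases.

(a1) All elements of $S$ are odd, and $S\neq\{N\}$.

(a2) We have $N,N-3\in S$ and $2,3,N-1\notin S$, and no two elements of $M=\{j:j\in S,\ N-j\in S\}$ differ by one or three.

\textit{Proof.} Lemma 5 applies in both cases. In (a1), a genuinely entangled state has at least two cells. Adjacent words in one cell would have consecutive distances to a word in another, so all cells are single words. Among any three words, two are at even distance. Hence there are just two words. Genuine entanglement makes them complementary, and $S=\{N\}$.

In (a2), after bit flips the support contains $0^{N}$ and $1^{N}$ in different cells. Both cells are single words, since $N-1\notin S$. Every other word of the support therefore has its weight in $M$. Take two words $y,y'$ of the support at distance $N-3$. Neither is $0^{N}$ or $1^{N}$, since $3\notin S$. As $d(\bar{y},y')=3$, the elements $N-|y|$ and $|y'|$ of $M$ differ by one or three, a contradiction. $\square$

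\medskip
(b) \textit{A fixed transposed qubit - }Put $n=N-1$. Let $B\subseteq\{0,1\}^{n}\setminus\{0^{n}\}$ contain all words of some weight $k$, with $2\leq k\leq n$. Suppose either that $B$ has no word of weight $k-1$, or that it has exactly one and $3\leq k\leq n-1$. Then, for almost all amplitudes,
\begin{equation}
\psi=a\ket{0}\ket{0^{n}}+\ket{1}\sum_{u\in B}a_{u}\ket{u} \label{star}
\end{equation}
is rigid and genuinely entangled. The number of $K$-way fonts of qubit 1 with nonzero determinant equals the number of words of weight $K-1$ in $B$.

\textit{Proof.} The fonts of qubit 1 are indexed by unordered pairs $\{u,v\}$ of distinct $n$-bit words. The determinant is nonzero exactly for the pairs $\{0^{n},u\}$ with $u\in B$. Genuine entanglement follows from Lemma 1(iv).

To apply Lemma 4, set all amplitudes equal to one, and let $C$ be the support. Suppose that $\sum_{i}(c_{i}^{+}\sigma_{i}^{+}+c_{i}^{-}\sigma_{i}^{-})\psi\in V_{C}$. For $|u|=k$, the coefficient of $\ket{0}\ket{u}$ gives $c_{1}^{-}=0$. The coefficients of the words $e_{i}$ then give $c_{i}^{+}=0$ for $i\geq2$.

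For $u\notin B$ of weight $k-1$, the coefficient of $\ket{1}\ket{u}$ is the sum of the $c_{i}^{-}$ over the $m=n-k+1$ zero positions of $u$. So these $m$-subset sums vanish, with at most one exception, and $1\leq m\leq n-1$. Given $i\neq l$, compare the sums over $R\cup\{i\}$ and $R\cup\{l\}$, where $R$ has $m-1$ elements and avoids $i,l$. If there is an exception, then $2\leq m\leq n-2$, so there are at least two choices of $R$, and one of them avoids it. Hence the $c_{i}^{-}$ with $i\geq2$ are equal, and therefore zero. Finally, the coefficient of $\ket{1}\ket{0^{n}}$ gives $c_{1}^{+}=0$. $\square$

\medskip
(c) \textit{All qubits - }Let $N\geq2^{14}$. There are more than $N/128$ indexed sets $P_{j}\subseteq\{2,\dots,N\}$, each of size at most $3520$, such that each integer lies in at most $3520$ of them and the following holds. Every $S\subseteq\{2,\dots,N\}$ that contains some $P_{j}$ is the set of distances of a code $C$ of length $N$, with $|C|>2N$, that satisfies the hypotheses of Lemma 3. In particular, $S$ is occupied.

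\textit{Proof.} We realize each $s\in S$ by one pair of words, and confine all other distances to $P_{j}$. The ingredients are Reed--Solomon codes concatenated \cite{forney} with Hadamard codes and, as in Kautz and Singleton \cite{kautz}, with unit vectors.

\textit{Step 1: the words.} Choose a power of two $Q\geq64$ with $4Q^{2}\leq N<16Q^{2}$. List the field $\mathbb{F}_{Q}$ as $t_{1},\dots,t_{Q}$, and let $\mathrm{Tr}$ be its trace to $\mathbb{F}_{2}$. Choose integers
\[
Q/2<b\leq Q,\qquad Q/4<w\leq Q/2,\qquad\text{and put}\quad j=bQ/2+2w .
\]
These choices give $Q^{2}/8>N/128$ distinct values of $j$.

Every integer $0\leq s'\leq N/2$ has a unique expansion
\begin{equation}
s'=kQ^{2}/4+\beta Q/2+2\gamma+\epsilon, \label{digits}
\end{equation}
with $0\leq k\leq31$, $0\leq\beta<Q/2$, $0\leq\gamma<Q/4$ and $\epsilon\in\{0,1\}$. For a polynomial $f$ over $\mathbb{F}_{Q}$ of degree at most two, define a word $X(f,s')$ in three parts.

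The first part has $Q$ blocks of $Q$ bits, the bits being indexed by $\alpha\in\mathbb{F}_{Q}$. For $l\leq b$, block $l$ is $(\mathrm{Tr}\,\alpha u_{l})_{\alpha}$, where $u_{l}=f(t_{l})+1$ if $l\leq\beta$, and $u_{l}=f(t_{l})$ otherwise. The other blocks are zero.

The second part also has $Q$ blocks of $Q$ bits. For $l\leq w$, block $l$ has a single one, at position $v_{l}$. Here $v_{l}=f(t_{l})+1$ if $l\leq\gamma$, and $v_{l}=f(t_{l})$ otherwise. The other blocks are zero.

The third part has the remaining $N-2Q^{2}\geq N/2$ bits. Its first $kQ^{2}/4+\epsilon$ bits are one, and the rest are zero.

\textit{Step 2: their distances.} Different symbols in a block contribute $Q/2$ to the distance in the first part, and two in the second. By Eq.~(\ref{digits}),
\begin{equation}
d\big(X(f,0),X(f,s')\big)=s'. \label{own}
\end{equation}
Now let $f+f'$ be neither of the constants $0,1$. The symbols of $X(f,s')$ and $X(f',s'')$ can agree in block $l$ only if $(f+f')(t_{l})\in\{0,1\}$. This happens for at most four values of $l$. Their distance is therefore
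\[
\delta=(b-i)Q/2+2(w-i')+kQ^{2}/4+\eta,
\]
for some $0\leq i,i'\leq4$, $0\leq k\leq31$ and $|\eta|\leq1$. Thus $\delta\in j+\Pi$, where
\[
\Pi=\{kQ^{2}/4-iQ/2+\theta:\ 0\leq k\leq31,\ 0\leq i\leq4,\ -9\leq\theta\leq1\}.
\]
The set $\Pi$ has at most $1760$ elements and does not depend on $j$. The first part alone shows that
\begin{equation}
\delta\geq(b-4)Q/2\geq Q^{2}/8,\qquad N-\delta\geq Q^{2}/2. \label{far}
\end{equation}
Let $P_{j}$ consist of the integers in $[2,N]$ of the form $j+\pi$ or $N-j-\pi$, with $\pi\in\Pi$. Then $|P_{j}|\leq3520$, and each integer belongs to at most $3520$ of these sets. The distance between our two words lies in $P_{j}$, even if either or both are complemented.

\textit{Step 3: the code.} Fix an irreducible quadratic $q(t)$. Choose one polynomial of degree at most two from each pair $\{f,f+1\}$, and call the chosen polynomials labels. We may include all $\lambda q$ and all $\lambda q+t$ with $\lambda\in\mathbb{F}_{Q}$, because no two of these differ by a constant. There are $Q^{3}/2>2N$ labels.

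Put into $C$ the complement of $X(f,0)$ for each label $f=\lambda q+t$, and the word $X(f,0)$ for every other label. For each $s\in S$, select a different label $f_{s}$, not of the form $\lambda q+t$. Add the word $X(f_{s},s)$ if $s\leq N/2$, and the complement of $X(f_{s},N-s)$ otherwise.

By Eq.~(\ref{own}), the two words with label $f_{s}$ are at distance $s$. Words with different labels have their distance in $P_{j}\subseteq S$. So the set of distances of $C$ is exactly $S$.

\textit{Step 4: rigidity.} Since $q$ has no root, $\lambda q(t_{l})$ runs through the field as $\lambda$ does. Every coordinate is therefore zero on at least $Q/2$ of the words $X(\lambda q,0)$. Likewise, it is one on at least $Q/2$ of the complemented words with labels $\lambda q+t$.

Pairs with the same label contribute less than $\sum_{s\geq2}2^{2-s}=2$ to Eq.~(\ref{sum}). As $|C|\leq Q^{3}$, Eq.~(\ref{far}) bounds the contribution of the other pairs by $2Q^{6}2^{-Q^{2}/8}<1$. Lemma 3 applies. By Lemma 1, almost every state with support $C$ is genuinely entangled and has pattern $S$. $\square$

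\section{Counting the classes and sub classes}

For a fixed transposed qubit, a sub class is specified by the numbers of $K$-way fonts with nonzero determinant in the canonical state, for $2\leq K\leq N$.

\textbf{Theorem 1.} For $N\geq5$, every nonempty subset of $\{2,\dots,N\}$ is the pattern $S_{1}$ of a rigid, genuinely entangled state. Hence
\begin{equation}
T_{N}^{(1)}=2^{N-1}-1 .
\end{equation}
The number of sub classes containing genuinely entangled states is $2^{\Theta(N^{2})}$.

\textit{Proof.} The patterns $\{2\}$ and $\{2,3\}$ are given by Eq.~(\ref{w}). For any other $S$, put $n=N-1$ and $R=\{K-1:K\in S\}$. Choose $k\in R$ with $3\leq k\leq n-1$ if possible. Otherwise choose $k=n$ if $n\in R$, and $k=2$ in the remaining case $R=\{2\}$. In these last two cases $k-1\notin R$. Let $B$ contain all words of weight $k$, and one word of each other weight in $R$. Criterion (b) gives the required state.

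For sub classes, let $B$ contain all words of weight three, none of smaller weight, and any number of each larger weight. Criterion (b) gives at least
\[
\prod_{k=4}^{n}\Big[\binom{n}{k}+1\Big]\geq\prod_{4\leq k\leq n/2}2^{k}=2^{N^{2}/8-O(N)}
\]
sub classes. Each of the $N-1$ font numbers is less than $4^{N}$, so there are at most $2^{2N^{2}}$. $\square$

When all qubits are counted, write $E_{N}=2^{N-1}-1-T_{N}$ for the number of classes without genuinely entangled states. The formula of Ref.~\cite{ss12} amounts to $E_{N}=N-3$.

\textbf{Theorem 2.} There is an absolute constant $c>0$ such that
\begin{equation}
12^{(N-11)/4}\ \leq\ E_{N}\ \leq\ 2^{(1-c)N}. \label{main}
\end{equation}
The lower bound holds for $N\geq10$, and the upper bound for $N\geq2^{14}$. Consequently,
\begin{equation}
T_{N}=2^{N-1}\big(1-2^{-\Theta(N)}\big).
\end{equation}
The same bounds hold if canonical states minimize the number of terms over all invertible local operators. All but a fraction $2^{-\Omega(N)}$ of the classes contain a family of SLOCC inequivalent, genuinely entangled states with at least $N$ complex parameters.

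\textit{Proof.} For the lower bound, start with $\{N-3,N\}$. For each integer $4\leq j\leq N/2-2$, add any subset of $\{j,N-j\}$, except that both elements may be added only when $j$ is even. Two elements of the resulting set $M$ on the same side of $N/2$ differ by an even number. Two on opposite sides differ by at least four. By (a2), all these patterns are forbidden.

There are $\lfloor N/2\rfloor-5$ values of $j$, at least half of them even. Each even value allows four choices, and each odd value three. This gives at least $12^{(\lfloor N/2\rfloor-5)/2}\geq12^{(N-11)/4}$ patterns.

For the upper bound, each set $P_{j}$ in (c) meets at most $3520^{2}$ members of the family. A greedy choice gives at least $N/(128\cdot3520^{2})\geq2^{-31}N$ pairwise disjoint members. A uniformly random subset of $\{2,\dots,N\}$ contains each of them independently, with probability at least $2^{-3520}$. The probability that it contains none is at most
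\[
(1-2^{-3520})^{2^{-31}N}\leq2^{-cN},\qquad c=2^{-3551}.
\]
Every other subset is occupied, by (c).

Forbidden patterns occur in no local basis, and the states in (c) are SLOCC rigid. Both bounds therefore hold for SLOCC canonical forms too. Finally, two SLOCC equivalent states with the support $C$ of (c) are related by a monomial operator. There are finitely many bit flips, and diagonal local operators have orbits of dimension at most $N+1$. This leaves at least $|C|-N-1\geq N$ complex parameters. $\square$

The proof also gives a statement about codes alone. All but a fraction $2^{-cN}$ of the subsets of $\{2,\dots,N\}$ are distance sets of binary codes of length $N\geq2^{14}$.

\begin{table}[ht]
\caption{The eleven types of five-qubit entanglement. A list of words denotes a state with that support and generic amplitudes, and $\ket{+}=\ket{0}+\ket{1}$. The classes $\{3\}$, $\{4\}$, $\{2,5\}$ and $\{3,5\}$ are forbidden.}
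\label{five}
\begin{tabular}{||c||c||c||}\hline\hline
Class & Pattern $S$ & Representative\\ \hline\hline
I & $\{2\}$ & $W_{5}$\\
II & $\{2,3\}$ & $W_{5}'$\\
III & $\{5\}$ & $00000,\ 11111$\\
IV & $\{2,4\}$ & $10000,\ 01000,\ 00111$\\
V & $\{3,4\}$ & $00000,\ 11100,\ 00111$\\
VI & $\{2,3,5\}$ & $00000,\ 11000,\ 11111$\\
VII & $\{2,3,4\}$ & $00010,\ 01101,\ 10100,\ 11000$\\
VIII & $\{2,3,4,5\}$ & $00000,\ 11111,\ 11000,\ 00110$\\
IX & $\{4,5\}$ & $\ket{000}\ket{00}+\ket{111}\ket{1+}$\\
X & $\{3,4,5\}$ & $\ket{000}\ket{0+}+\ket{111}\ket{{+}0}$\\
XI & $\{2,4,5\}$ & $\ket{00000}+\ket{111}(\ket{01}+\ket{10}+\ket{11})$\\ \hline\hline
\end{tabular}
\end{table}

\textbf{Theorem 3.} Five qubits have exactly $T_{5}=11$ entanglement types, listed in Table~\ref{five}. For every $N\geq5$, we have $T_{N}<2^{N-1}-N+2$.

\textit{Proof. Forbidden five-qubit classes.} Criterion (a1) excludes $\{3\}$ and $\{3,5\}$. For $S=\{4\}$, Lemma 5 makes the support a code with all distances four. The three distances among three words of length five sum to at most ten. So there are only two words, and they share a coordinate. The state is not genuinely entangled.

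Suppose that $S=\{2,5\}$. After bit flips, the support contains $0^{5}$, $1^{5}$ and a word of weight one or two. We use Lemma 1(ii) at distances three and four. The support contains a neighbor $\bar{e}_{m}$ of $1^{5}$, hence the facet $x_{m}=0$ spanned by $\bar{e}_{m}$ and $0^{5}$. For $i\neq m$ it then contains the facet $x_{i}=1$, spanned by $e_{i}$ and $1^{5}$. The last word $e_{m}$ lies in the subcube spanned by $e_{l}$ and $e_{i}+e_{m}$, for distinct $i,l,m$. Thus no amplitude vanishes.

Since $4\notin S$, Eq.~(\ref{ratio}) shows that $r_{p}$ agrees at words at distance three. Steps of length three connect $\{0,1\}^{4}$, so each $r_{p}$ is constant. The state is a product, a contradiction.

\textit{Occupied five-qubit classes.} Classes I and II were treated in Eq.~(\ref{w}). For III--VIII, Lemma 1 gives the pattern and genuine entanglement, and we check the hypothesis of Lemma 2. In III the oblique slices are four-qubit GHZ states. In IV--VI they have exactly three terms, so they are not products and have rank at least two. In VII and VIII, delete any qubit. The other four split into a pair on which the four words are distinct, and a pair on which they take at least three values. Oblique slices therefore have rank at least three.

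The states IX--XI have the form $\ket{000}\phi+\ket{111}\chi$, with at most four terms. They are genuinely entangled, because $\phi$ and $\chi$ have no common tensor factor. Non-monomial unitaries on exactly one or two of the first three qubits multiply the number of terms by two or four. Non-monomial unitaries on all three leave at least eight terms, since $\phi$ and $\chi$ are linearly independent. Up to monomial operators, each canonical form is therefore $\ket{000}\phi'+\ket{111}\chi'$. Its pattern contains $2$ exactly when $\phi'$ or $\chi'$ is entangled. Its other elements are the numbers $3+d(u,v)$ with $u\in\supp\phi'$ and $v\in\supp\chi'$.

The vectors $\ket{0}$ and $\ket{+}$ cannot both be multiples of vectors in an orthonormal basis. In IX, changing the basis of qubit 4 thus gives at least six terms, so canonical forms keep that basis and have pattern $\{4,5\}$. In X, on each of qubits 4 and 5, one of the two factors has both components nonzero in any basis. The pattern is always $\{3,4,5\}$. In XI, $\chi'$ has at least two terms. If it has exactly two, its reduced density matrices are diagonal. Both bases have then changed, and $\phi'$ has four terms. So a canonical form has one term in $\phi'$ and three in $\chi'$. It keeps both bases and has pattern $\{2,4,5\}$.

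\textit{General $N$.} We must show that $E_{N}>N-3$, and we have found $E_{5}=4$. For $N=6$, (a1) forbids $\{3\}$, $\{5\}$ and $\{3,5\}$. The pattern $\{4,6\}$ is also forbidden. Indeed, as in the proof of (a2), a third word beside $0^{6}$ and $1^{6}$ would have its weight in $M$, which is empty. For $N\geq7$, put $m=\lfloor(N-1)/2\rfloor\geq3$. Criterion (a1) gives $E_{N}\geq2^{m}-2>2m-1\geq N-3$. $\square$

A single intermediate order does not by itself rule out genuine entanglement. The state $\ket{110000}+\ket{001100}+\ket{000011}$ is genuinely entangled and has pattern $\{4\}$. It is rigid by the argument used for classes IV--VI.

\section{Conclusions}

We have counted the negativity font classes that contain genuine $N$-qubit entanglement. For a fixed transposed qubit and $N\geq5$, no combination of correlation orders is excluded. When all qubits are considered, exponentially many combinations are excluded, and the first departure from the earlier formula established here is at five qubits. Almost every combination nevertheless occurs, in states whose shortest LBP expansion is unique under SLOCC up to monomial operators.

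The lower bound in Eq.~(\ref{main}) grows roughly as $1.86^{N}$. The constant in the upper bound is extremely small, so that bound is informative only asymptotically. We have not determined the exact exponential growth rate of $E_{N}$, or the exact value of $T_{N}$ for $N\geq6$. It would also be interesting to find which of the obstructions persist for subsystems of dimension greater than two.

\end{document}
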